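# When Is the Semidefinite Relaxation Exact for Every Objective? A Classification of Lossless Systems of Quadratic Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dantzig-Wolfe relaxation of a quadratically constrained quadratic program (QCQP) is its standard semidefinite relaxation. We determine all strictly feasible systems of quadratic inequalities for which this relaxation is exact for every objective, with any number of variables and constraints. Equivalently, we determine all cases in which the S-procedure is lossless under Slater's condition. A necessary and sufficient condition was known only for two inequalities. We show that every lossless system is assembled, without overlaps, from four elementary ones: a quadric, a star, a polygon and a tetrahedron. It follows that losslessness can be decided in polynomial time, and that its failure is always witnessed by an extreme ray of rank two or three. We also list all compact sets with interior whose relaxation can be made exact by finitely many linear cuts, and we extend the classification to systems with equality constraints.

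## 1. Introduction

Let $Q$ be a finite set of quadratic forms on $\mathbb R^N$, where $N=n+1$ and the coordinates are $z=(z_0,\dots,z_n)$. We identify a form with its symmetric matrix and consider

$$\text{(QCQP)}\qquad V_{\rm opt}:=\inf_{x\in\mathbb R^n}\{q_0(1,x):\ q(1,x)\ge0\ \ \forall q\in Q\}.$$

Define

$$K(Q):=\{z: q(z)\ge 0\ \forall q\in Q\},\qquad S(Q):=\{X\succeq0:\langle q,X\rangle\ge0\ \forall q\in Q\}.$$

Let $\mathcal C_{\rm rel}:=\{X\in S(Q):X_{00}=1\}$, and let $\mathcal C$ be its set of rank-one matrices. The QCQP minimizes $\langle q_0,X\rangle$ over $\mathcal C$. Its Dantzig-Wolfe relaxation (DWR), also called the Shor relaxation, is

$$\text{(DWR)}\qquad V_{\rm rel}:=\inf\{\langle q_0,X\rangle: X\in\mathcal C_{\rm rel}\}\le V_{\rm opt}.$$

Li and Xie (2022) studied when the DWR of a rank-constrained problem is exact for *all* choices of a given number of constraints. For QCQPs, their guarantee reaches one two-sided quadratic constraint, or two homogeneous ones. Beyond that, exactness depends on the constraints themselves. We answer the resulting question:

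> *For which systems $Q$ is the DWR exact, whatever the objective?*

### 1.1. Notions of Exactness

Following Li and Xie, the DWR has

- *extreme point exactness* if $\operatorname{ext}(\mathcal C_{\rm rel})\subseteq\mathcal C$;
- *convex hull exactness* if $\mathcal C_{\rm rel}=\overline{\operatorname{conv}}(\mathcal C)$;
- *objective exactness* for $q_0$ if $V_{\rm rel}=V_{\rm opt}$.

There are two related homogeneous notions. The system $Q$ is *rank-one generated* (ROG) if every matrix in $S(Q)$ is a sum of matrices $zz^\top$ with $z\in K(Q)$. It is *lossless* if every form that is nonnegative on $K(Q)$ lies in $\mathbb S^N_++\operatorname{cone}(Q)$.

A *Slater point* is a point $\bar z$ with $q(\bar z)>0$ for all $q\in Q$. If one exists, then $\bar z\bar z^\top+\varepsilon I$ is positive on $Q$ and on $\mathbb S_+^N\setminus\{0\}$ for small $\varepsilon>0$. Hence $\mathbb S^N_++\operatorname{cone}(Q)$ is closed, and by duality $Q$ is lossless if and only if it is ROG.

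We call $Q$ *irredundant* if no $q\in Q$ lies in $\mathbb S^N_++\operatorname{cone}(Q\setminus\{q\})$. Deleting redundant forms one at a time does not change $S(Q)$, so irredundancy is only a normalization.

### 1.2. Four Elementary Systems

Table 1 lists the building blocks. The letters $a,b_i$ denote linear forms, and members of a system are taken up to positive multiples.

**Table 1. Elementary systems**

| Name | Members |
|---|---|
| Quadric | a single form $q$ |
| Star | $ab_1,\dots,ab_r$ |
| Polygon | all $b_ib_j$ with $i<j$, and all circumscribed conics, where $b_1,\dots,b_r$ are the facet forms of a full-dimensional cone $D$ and span a space of dimension three |
| Tetrahedron | all $b_ib_j$ with $i<j$, where $b_1,\dots,b_4$ are linearly independent |

In the third row, $D$ modulo its lineality space is a cone over a convex $r$-gon. A *circumscribed conic* is a nonzero form on this three-dimensional quotient that is nonnegative on the polygon and vanishes at five or more of its vertices. There are at most $\binom r5$ of them.

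Two forms are *non-intersecting* if there is no point at which both are negative.

**Example 1.** Consider the pentagon $\{0\le x,y\le2,\ x+y\le3\}$. Its polygon system consists of the ten pairwise products of the five linear constraints, together with

$$x(2-x)+y(2-y)-\tfrac12xy\ge0 .$$

We will see that the DWR of these eleven inequalities is the lifted convex hull of the pentagon, and that none can be omitted. ◇

### 1.3. Review of Relevant Work

**One or two inequalities.** A single strictly feasible inequality is lossless by the S-lemma (Yakubovich 1971). The closest work to ours is Argue, Kılınç-Karzan and Wang (2023). They proved that two inequalities are ROG exactly when a nontrivial linear combination of them is positive semidefinite or they share a linear factor. They also showed that stars are ROG.

**More inequalities.** Here we know only of sufficient conditions. Adding non-intersecting constraints preserves exactness (Yang, Anstreicher and Burer 2018; Joyce and Yang 2024; Arima, Kim and Kojima 2024, 2026; Kojima, Kim and Arima 2025). The tetrahedron system is lossless by Diananda (1962). Anstreicher and Burer (2010) used this to describe the lifted hulls of triangles, squares and tetrahedra, and they treated other low-dimensional polytopes by triangulation. We have not found the description of general polygons by circumscribed conics in the literature.

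**Equalities.** ROG cones defined by equalities alone were studied by Hildebrand (2016) and classified by Blekherman, Sinn and Velasco (2017). As Argue et al. point out, those results do not settle the case of inequalities.

### 1.4. Summary of Main Contributions and Organization

1. Section 2 proves that an irredundant system with a Slater point is lossless if and only if it is a non-intersecting union of elementary systems. The main work is necessity.
2. Section 3 characterizes all three notions of DWR exactness, classifies the compact feasible sets, and gives a polynomial-time test.
3. Section 4 allows equality constraints, and Section 5 concludes.

*Notation and tools.* We write $q(u,v):=u^\top qv$ and $H_b:=\{b=0\}$. The set $U(q):=\{q<0\}$ is regarded as a subset of projective space. It is connected or empty, because it deformation retracts onto the projectivized span of the eigenvectors with negative eigenvalues. For a subspace $W$, the matrices of $S(Q)$ with range in $W$ form a face, which we identify with $S(Q|_W)$.

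We use three classical results.

- *S-lemma.* If $g$ is positive somewhere and $f\ge0$ on $\{g\ge0\}$, then $f-\lambda g\succeq0$ for some $\lambda\ge0$.
- *Yuan's lemma* (Yuan 1990). If $f,g$ are non-intersecting, then $tf+(1-t)g\succeq0$ for some $t\in[0,1]$.
- *Diananda's theorem.* A copositive matrix of order four is the sum of a positive semidefinite matrix and an entrywise nonnegative one.

We also use the following standard facts. An indefinite form of rank two is a product of independent linear forms. An indefinite form of rank at least three is irreducible, and it divides every polynomial that vanishes on a nonempty relatively open part of its zero set. A connected semialgebraic manifold stays connected when a closed semialgebraic subset of codimension at least two is removed. Finally, a form that is not positive semidefinite has no local minimum, so it is positive on the interior of any set where it is nonnegative.

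## 2. A Geometric View of Exactness: The Classification of Lossless Systems

**Theorem 1.** *Let $Q$ be irredundant and have a Slater point. Fix any linear hyperplane $H\subset\mathbb R^N$. The following are equivalent.*

*(a) **Losslessness:** $Q$ is lossless.*

*(b) **Rank-One Generation:** $Q$ is ROG.*

*(c) **No Small Obstruction:** Every extreme ray of $S(Q)$ of rank two or three has its range in $H$.*

*(d) **Elementary Decomposition:** $Q$ can be partitioned into elementary systems so that any two forms from different parts are non-intersecting.*

We have seen that (a) ⇔ (b), and (b) ⇒ (c) is immediate. The hyperplane in (c) lets us disregard extreme rays at infinity in Section 3.

### 2.1. Elementary Systems Are Lossless

**Lemma 1.** *Let $D\subset\mathbb R^3$ be the cone over a convex polygon with vertices $p_1,\dots,p_r$ in cyclic order and facet forms $b_1,\dots,b_r$. Let $P$ be the cone of forms that are nonnegative on $D$.*

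*(i) Every circumscribed conic has rank three and spans an extreme ray of $P$.*

*(ii) Every extreme ray of $P$ is spanned by a positive semidefinite form, a product $b_ib_j$, or a circumscribed conic.*

*(iii) If $r\ge5$, any four consecutive vertices lie on a circumscribed conic.*

*Proof.* (i) No three vertices are collinear. So five vertices do not lie on two lines, and they determine a conic up to scale. Both claims follow.

(ii) Let $f$ be extreme and not positive semidefinite. Then $f$ is indefinite.

Suppose first that $f$ has exactly one negative eigenvalue. Then $\{f<0\}=G\cup-G$ for an open convex cone $G$. By separation, there are linear forms $l,l'\ge0$ on $D$ with $l<0$ on $G$ and $l'<0$ on $-G$. Thus $ll'<0$ wherever $f<0$, and the S-lemma gives $f-\lambda ll'\succeq0$. Since $l$ and $l'$ are nonnegative combinations of the $b_i$, extremality makes $f$ a multiple of some $b_ib_j$.

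Otherwise $f$ has one positive and two negative eigenvalues. Then $D$ lies in one nappe of $\{f\ge0\}$, so $f(p_i,p_j)>0$ for $i\ne j$. If $f$ vanishes at no more than four vertices, choose a form $g$, not proportional to $f$, that vanishes at these vertices. For small $\varepsilon>0$ we have $(f\pm\varepsilon g)(p_i,p_j)\ge0$ for all $i,j$. Hence $f\pm\varepsilon g\in P$, a contradiction.

(iii) For $ij\in\{12,23,34,14\}$, let $l_{ij}$ be a nonzero linear form that vanishes at $p_i,p_j$ and is nonnegative at $p_1,\dots,p_4$. Put $f=l_{12}l_{34}$ and $g=l_{23}l_{14}$. All values $f(p_i,p_j)$ are nonnegative, and they vanish only if $i,j\in\{1,2\}$ or $i,j\in\{3,4\}$. Also $g(p_i,p_j)\ge0$ for $i,j\le4$. Hence $f+tg\in P$ for small $t\ge0$.

The face of $P$ consisting of forms that vanish at $p_1,\dots,p_4$ therefore has at least two extreme rays. It contains no nonzero positive semidefinite form, and no product $b_ib_j$ other than $f$. Now apply (ii). □

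**Proposition 1.** *Every elementary system with a Slater point is ROG.*

*Proof.* A quadric is ROG by the S-lemma.

For a star, note that $H_a\subseteq K(Q)$, and let $X\in S(Q)$. If $a^\top Xa=0$, the range of $X$ lies in $H_a$. Otherwise put $y=Xa/\sqrt{a^\top Xa}$. Then $a(y)b_j(y)=a^\top Xb_j\ge0$, so $y\in K(Q)$. Moreover, $X-yy^\top$ is positive semidefinite with range in $H_a$.

Polygons in $\mathbb R^3$ are covered by Lemma 1(ii), and tetrahedra in $\mathbb R^4$ by Diananda's theorem. It remains to add variables that do not occur in $Q$. Let $X\in S(Q)$, and write its block in the occurring variables as $YY^\top$, where the columns of $Y$ are feasible. Write also $X=GG^\top$, and let $G_1$ be the rows of $G$ for those variables. After padding with zero columns, $G_1O=Y$ for some orthogonal $O$. The columns of $GO$ then lie in $K(Q)$. □

### 2.2. Reduction to a Connected Infeasible Set

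The first part of the next lemma is a homogeneous form of the non-intersection principle cited in Section 1.3.

**Lemma 2.** *Suppose that no member of $Q$ is positive semidefinite. Let $Q_1,\dots,Q_s$ be a partition of $Q$ in which forms from different parts are non-intersecting.*

*(i) If every $Q_\alpha$ is lossless, then so is $Q$.*

*(ii) Every extreme ray of $S(Q_\alpha)$ of rank at least two is an extreme ray of $S(Q)$.*

*Proof.* (i) The sets $U_\alpha=\bigcup_{q\in Q_\alpha}U(q)$ are open and disjoint. If $f\ge0$ on $K(Q)$, the connected set $U(f)$ lies in a single $U_\alpha$. So $f\ge0$ on $K(Q_\alpha)$.

(ii) Such an extreme matrix $X$ satisfies $\langle q,X\rangle=0$ for some $q\in Q_\alpha$, since otherwise it would be extreme in $\mathbb S^N_+$. For $q'$ in another part, Yuan's lemma gives $tq+(1-t)q'\succeq0$, and $t<1$ because $q\not\succeq0$. Thus $\langle q',X\rangle\ge0$. So $X$ lies in the smaller cone $S(Q)$ and is extreme there. □

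### 2.3. Where Does a Line Re-enter the Feasible Set?

**Example 2.** Take any finite quadratic description of a half-disc. At a generic point of the circular arc, only the circle is active. Follow a projective line that leaves the half-disc at this point, passes through infinity, and returns through the interior of the diameter. No constraint is active at both ends of this infeasible stretch. By the next lemma, the description is not ROG. ◇

**Lemma 3.** *Suppose that $Q$ satisfies (c), and put $K=K(Q)$. Let $u\in K$ and $v$ be linearly independent and not both in $H$. Assume that*

- *$su+tv\notin K$ for all $s,t>0$, and*
- *$u-\varepsilon v\in K$ for all small $\varepsilon>0$.*

*Then there are $\tau\ge0$ and $q\in Q$ such that $w:=v-\tau u$ lies in $K$ and $q(u)=q(w)=0$.*

*Proof.* Since $K=-K$, the point $v-\tau u$ lies in $K$ for large $\tau$. Choose the least such $\tau\ge0$. Then every point $su+tw\in K$ has $st\le0$.

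Let $W=\operatorname{span}(u,v)$. By (c), the cone $S(Q|_W)$ is generated by its rank-one matrices. For $0<\varepsilon<1$, the matrix

$$uu^\top+ww^\top+\varepsilon(uw^\top+wu^\top)$$

is positive semidefinite. It is not a sum of matrices $zz^\top$ with $z\in K\cap W$, because its off-diagonal coefficient is positive. So it violates a member of $Q$. As $Q$ is finite, one $q$ is violated for arbitrarily small $\varepsilon$. Thus $q(u)+q(w)\le0$, and both terms are nonnegative. □

In the rest of this subsection and in the next, we assume:

**(A)** *$Q$ is nonempty and irredundant, has a Slater point $\bar z$, and satisfies (c). The set $U:=\bigcup_{q\in Q}U(q)$ is connected.*

All members of $Q$ are then indefinite, and no two are proportional. Write $K=K(Q)$. Proposition 1 and irredundancy give the following observation:

$$\text{if } Q'\subseteq Q \text{ is elementary and } K(Q')=K, \text{ then } Q'=Q. \tag{1}$$

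**Proposition 2.** *Under (A), either $Q$ is a quadric or a star, or the following holds. There is a full-dimensional polyhedral cone $D$, whose facet forms span a space of dimension $d\ge3$, such that $K=D\cup-D$ and $Q$ contains the product of any two distinct facet forms.*

*Proof.* **Step 1: a curved boundary.** Suppose that there is a point $u\in K$ at which exactly one $q\in Q$ vanishes, where $q$ is irreducible and $\nabla q(u)\ne0$.

Let $v\notin H$ satisfy $q(v)=0$ and $q(u,v)<0$. Then $q(su+tv)=2st\,q(u,v)$, so Lemma 3 applies. The form it provides must be $q$, and $q(v-\tau u)=0$ forces $\tau=0$. Hence $v\in K$.

Up to sign, such points $v$ are dense in $\{q=0\}$. So $\{q=0\}\subseteq K$, and $U(q)$ is open and closed in $U$. Thus $U=U(q)$, and $Q=\{q\}$ by (1).

From now on, assume that no such point $u$ exists.

**Step 2: a feasible polyhedral cone.** Let $\mathcal L$ be the set of linear factors of the reducible members of $Q$, normalized by $l(\bar z)=1$. Put

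$$D:=\{z:l(z)\ge0\ \ \forall l\in\mathcal L\}.$$

We claim that $D\subseteq K$. Let $E$ be the set of points that lie on two irreducible quadrics from $Q$ or are singular on one. It is closed and has codimension at least two, so $\operatorname{int}D\setminus E$ is connected. By our assumption, all members of $Q$ are positive at any point of $K$ in this set. Hence $K$ meets $\operatorname{int}D\setminus E$ in an open and closed subset, which contains $\bar z$. The claim follows. In particular, $\mathcal L\ne\emptyset$.

**Step 3: the cone seen from a facet.** Let $b\in\mathcal L$ define a facet of $D$. Call $a\in\mathcal L$ a *partner* of $b$ if $ab\in Q$, up to a positive multiple. Put

$$C_b:=\{z: b(z)\ge0,\ a(z)\ge0\text{ for all partners } a \text{ of } b\}\supseteq D .$$

We claim that

$$\partial C_b\setminus H_b\ \subseteq\ K\ \subseteq\ C_b\cup(-C_b)\cup H_b . \tag{2}$$

The second inclusion is clear. For the first, choose a generic point $u$ of the facet $D\cap H_b$. All other members of $\mathcal L$ are positive at $u$, and the only members of $Q$ vanishing at $u$ are multiples of $b$. We may also take $u\notin H$, unless $H=H_b$.

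Let $v\in\partial C_b$ with $b(v)>0$. Some partner $a_1$ vanishes at $v$. Thus $a_1b<0$ at $su-tv$ for all $s,t>0$. Also $u+\varepsilon v\in D$ for small $\varepsilon>0$.

Lemma 3, applied to $u$ and $-v$, gives $\tau\ge0$ and a partner $a$ such that $v+\tau u\in K$ and $ab$ vanishes at $v+\tau u$. Since $b(v+\tau u)>0$, we get $a(v)+\tau a(u)=0$. But $a(v)\ge0$ and $a(u)>0$, so $\tau=0$. This proves (2).

Call the facet form $b$ *thin* if $b$ and its partners span a space of dimension two. In that case $C_b=\{a\ge0,\ b\ge0\}$ for some partner $a$. Any other partner would be a nonnegative combination of $a$ and $b$, contrary to irredundancy. So $a$ is the only partner of $b$, and (2) gives $H_a\subseteq K$.

**Step 4: some facet form is thin.** Let $b$ be thin with partner $a$.

If $D$ has only two facets, then $H_b\subseteq D\cup-D\subseteq K$. So the boundary of $U(ab)$ lies in $K$. As in Step 1, $Q=\{ab\}$.

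Otherwise $\mathcal L$ spans a space of dimension at least three. A product $ll'$ of independent forms can be nonnegative on a hyperplane $H_c$ only if $c\in\operatorname{span}(l,l')$. Let $b'\ne a$ be a facet form. Since $H_a\subseteq K$, every partner of $b'$ lies in $\operatorname{span}(a,b')$. So $b'$ is thin, and its only partner $a'$ satisfies $H_{a'}\subseteq K$.

If $a'\neq a$, then every product $ll'\in Q$ has $\operatorname{span}(l,l')=\operatorname{span}(a,a')$. This contradicts the dimension of $\operatorname{span}\mathcal L$. Therefore $Q$ contains the star of all products $ab'$, where $b'\ne a$ runs over the facet forms. The feasible set of this star is $H_a\cup D\cup-D$, which lies in $K$ and so equals $K$. By (1), $Q$ is this star.

**Step 5: no facet form is thin.** Let $b\ne b'$ be facet forms. We show that $b'\ge0$ on $C_b$. This is clear if $b'$ is a partner of $b$, so suppose it is not.

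Modulo its lineality space, $C_b\cap\{b=1\}$ is a line-free polyhedron of dimension at least two. The boundary of such a polyhedron is a connected manifold, and its convex hull is the polyhedron. Hence $B:=\partial C_b\setminus H_b$ is a connected manifold of dimension $N-1$ whose closed convex hull is $C_b$.

Since $b'$ is not a partner of $b$, the set $B\setminus H_{b'}$ is dense in $B$. Applying (2) to $b$ and to $b'$ gives $B\subseteq C_{b'}\cup-C_{b'}$. The two closed cones $\pm C_{b'}$ meet in a subspace of dimension at most $N-3$. Removing that subspace from $B$ leaves a connected dense subset. So $B$, and hence $C_b$, lies in one of the two cones. As $\bar z\in C_b$, that cone is $C_{b'}$. Thus $b'\ge0$ on $C_b$.

It follows that $C_b=D$ for every facet form $b$. Consequently $d\ge3$, and every other facet form is a partner of $b$. By (2), a point of $K$ outside $D\cup-D$ would lie on all facet hyperplanes, and hence in $D$. So $K=D\cup-D$. □

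### 2.4. Which Polyhedral Cones Occur?

We now look at plane sections of $D$. Their circumscribed conics vary continuously with the plane, but all of them must be restrictions of the finitely many forms in $Q$.

**Proposition 3.** *In the last case of Proposition 2, $Q$ is a polygon system or a tetrahedron system.*

*Proof.* Let $\Lambda$ be the lineality space of $D$.

**Step 1: plane sections.** Let $W\not\subseteq H$ be a three-dimensional subspace that meets $\operatorname{int}D$ and satisfies $W\cap\Lambda=\{0\}$. We claim that

$$\text{each circumscribed conic of } D\cap W \text{ is a positive multiple of some } q|_W,\ q\in Q. \tag{3}$$

By (c), $S(Q|_W)$ has no extreme ray of rank three. Suppose $X=GG^\top\in S(Q)$, where $G$ has two columns. The vectors $G^\top b\in\mathbb R^2$, for the facet forms $b$, have pairwise nonnegative inner products. After multiplying $G$ by an orthogonal matrix, they all lie in the nonnegative quadrant. Both columns of $G$ then lie in $D$. So there is no extreme ray of rank two either.

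Thus $Q|_W$ is ROG. It has Slater points in $W\cap\operatorname{int}D$, so it is lossless. Now (3) follows from Lemma 1(i).

Below we use twice that if finitely many relatively closed sets cover a nonempty open subset of a Grassmannian, then one of them has interior.

**Step 2: $d=3$.** Let $f$ be a circumscribed conic of $D$. By (3), for each complement $W\not\subseteq H$ of $\Lambda$, some $q\in Q$ vanishes on $W\cap\{f=0\}$. One $q$ does so for an open set of such $W$. It then vanishes on a relatively open part of $\{f=0\}$, so it is a multiple of $f$. The multiple is positive because both forms are positive on $\operatorname{int}D$. Hence $Q$ contains the polygon system of $D$, and (1) applies.

**Step 3: reduction to three-dimensional polytopes.** If $d=4$ and $D$ has four facets, then $Q$ is a tetrahedron system by (1). We show that every other case with $d\ge4$ is impossible.

First we find a four-dimensional subspace $V\not\subseteq H$, meeting $\operatorname{int}D$, such that $D\cap V$ is the cone over a three-dimensional polytope $\Gamma$ that is not a tetrahedron. If $d=4$, take a generic complement of $\Lambda$. If $d\ge5$, a generic five-dimensional subspace through $\operatorname{int}D$ cuts out the cone over a four-dimensional polytope. Separate the two ends of one of its edges from all other vertices by a generic hyperplane $V$. This hyperplane crosses at least three edges at each end, so $\Gamma$ has at least six vertices.

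We now work in the projective three-space of $V$. Take a plane that avoids the vertices of $\Gamma$ and crosses at least five edges. Select four crossed edges that are consecutive around the section. All nearby planes cross the same edges in the same cyclic order.

By Lemma 1 and (3), for each nearby plane not contained in $H$, some $q\in Q$ with $\operatorname{rank}(q|_V)\ge3$ vanishes where the plane meets the four selected edges and a fifth edge. One choice of $q$ and of the fifth edge works for an open set of planes. This $q$ vanishes on a segment of each of the five edges. We conclude:

$$\text{an irreducible quadric surface contains the lines of the four selected edges and of a fifth crossed edge.} \tag{4}$$

**Step 4: contradiction.** Recall two facts about an irreducible quadric surface. At most two of its lines pass through a nonsingular point. If it has a singular point, then all its lines pass through that point.

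Suppose that $\Gamma$ has a vertex $v$ of degree at least four. Let $vw$ be an edge, and separate $v,w$ from the other vertices by a plane. The plane crosses at least three edges at $v$, which are consecutive around the section, and at least two edges at $w$. Select three edges at $v$ and the next edge, which is at $w$. By (4), $v$ is a singular point of the surface. But the line of the fourth edge does not pass through $v$, a contradiction.

So all vertices of $\Gamma$ have degree three. As $\Gamma$ is not a tetrahedron, some facet has at least four vertices. Let $u,v,w$ be consecutive vertices of this facet. A slight tilt of the plane of the facet separates them from all other vertices. The new plane crosses exactly five edges: two at $u$, one at $v$, and two at $w$.

By (4), all five lines lie on an irreducible quadric surface. They have no common point, since two of them meet only at $u$ and two only at $w$. So the surface is nonsingular. Consecutive lines lie in the plane of a common facet, so they meet, and hence they belong to opposite rulings. This is impossible around a cycle of length five. □

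### 2.5. Proof of Theorem 1

The implication (d) ⇒ (a) follows from Proposition 1 and Lemma 2(i).

For (c) ⇒ (d), join $q,q'\in Q$ whenever $U(q)\cap U(q')\neq\emptyset$. Let $Q_1,\dots,Q_s$ be the components of this graph. Each $Q_\alpha$ is irredundant, has a Slater point, and has a connected infeasible set. It satisfies (c) by Lemma 2(ii). By Propositions 2 and 3, it is elementary. □

We make three remarks.

1. For two inequalities, Theorem 1 recovers the strictly feasible case of the theorem of Argue et al. For three, it gives four possibilities: three pairwise non-intersecting forms, a star of two forms with a third form intersecting neither, a star of three forms, and the triangle $\{ab,ac,bc\}$.
2. If no member of $Q$ has rank two, then pairwise non-intersection is necessary as well as sufficient.
3. The Slater point cannot be dropped. For any $z_1,\dots,z_p$, the cone generated by the matrices $z_iz_i^\top$ is polyhedral. It is therefore $S(Q)$ for a finite ROG system $Q$, so arbitrary point configurations occur.

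## 3. Consequences for the Dantzig-Wolfe Relaxation

In this section, $H:=\{z_0=0\}$.

### 3.1. The Three Notions of Exactness

**Theorem 2.** *Suppose that the QCQP is strictly feasible and that $Q$ is irredundant. The following are equivalent.*

*(a) **Elementary Decomposition:** $Q$ satisfies Theorem 1(d).*

*(b) **Objective Exactness:** $V_{\rm rel}=V_{\rm opt}$ for every objective with $V_{\rm rel}>-\infty$.*

*(c) **Extreme Point Exactness:** $\operatorname{ext}(\mathcal C_{\rm rel})\subseteq\mathcal C$.*

*Convex hull exactness holds if and only if these conditions hold and $K(Q)$ is the closure of $K(Q)\setminus H$.*

*Proof.* (a) ⇒ (b). Since $Q$ is ROG, every point of $\mathcal C_{\rm rel}$ is a point of $\operatorname{conv}(\mathcal C)$ plus a sum of matrices $zz^\top$ with $z\in K(Q)\cap H$. These matrices are recession directions of $\mathcal C_{\rm rel}$. They have nonnegative cost when $V_{\rm rel}>-\infty$.

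(b) ⇒ (c). We argue as in Li and Xie. An exposed point of $\mathcal C_{\rm rel}$ is the unique minimizer of some objective, whose sublevel sets are therefore compact. As $\mathcal C$ is closed, (b) puts this point in $\mathcal C$. Exposed points are dense among extreme points (Rockafellar 1970, Theorem 18.6).

(c) ⇒ (a). An extreme ray of $S(Q)$ whose range is not in $H$ contains an extreme point of $\mathcal C_{\rm rel}$. So it has rank one, and Theorem 1(c) holds.

For the last claim, let $K'$ be the closure of $K(Q)\setminus H$. The closed cone over $\mathcal C_{\rm rel}$ is $S(Q)$. The closed convex cone over $\mathcal C$ is generated by the matrices $zz^\top$ with $z\in K'$. Convex hull exactness means that these two cones agree. Since rank-one matrices are extreme, this happens exactly when $Q$ is ROG and $K'=K(Q)$. □

### 3.2. When Do Finitely Many Cuts Suffice?

A common way to strengthen the DWR is to add valid quadratic inequalities, such as products of linear constraints or triangle inequalities. We can now say exactly when finitely many of them give the lifted convex hull.

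**Corollary 1.** *Let $n\ge2$, and let $F\subset\mathbb R^n$ be compact with nonempty interior. The following are equivalent.*

*(a) $F$ has a finite description by quadratic inequalities whose DWR has convex hull exactness.*

*(b) $F$ is obtained from a set $F_0$ by deleting finitely many, possibly zero, pairwise disjoint open ellipsoids contained in $F_0$. Here $F_0$ is an ellipsoid, a convex polygon ($n=2$), or a tetrahedron ($n=3$).*

*Proof.* Assume (b). Take the elementary system of $F_0$ and one form for each deleted ellipsoid. This system has a Slater point, is ROG by Proposition 1 and Lemma 2(i), and has $K(Q)\cap H=\{0\}$. The last paragraph of the proof of Theorem 2 gives (a).

Assume (a), and make $Q$ irredundant. Interior points of $F$ are Slater points. By Theorem 2, $Q$ decomposes into elementary systems, and $K(Q)\cap H=\{0\}$.

The projective hyperplane $H$ is connected, so it lies in the infeasible set of a single part $Q_0$. Then $K(Q_0)$ contains no two-dimensional subspace. This excludes stars, and it excludes polygons and tetrahedra with a nonzero lineality space. So $Q_0$ describes a set $F_0$ as in (b).

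A form in another part is nonnegative on a neighborhood of $H\setminus\{0\}$, and is therefore positive definite on $H$. It is not a product of linear forms, so it forms a part by itself. Its negative set is an open ellipsoid in $F_0$, disjoint from the others. □

In particular, for $n\ge4$, ellipsoids are the only convex bodies with property (a). For the cube $[0,1]^3$, Burer and Letchford (2009) showed that products of bounds and triangle inequalities do not suffice. Corollary 1 shows that no finite family of linear cuts does. The corollary does not concern second-order cone cuts (Sturm and Zhang 2003) or formulations with extra variables.

### 3.3. Recognizing Exactness

Deciding exactness for one given objective is NP-hard (Laurent and Poljak 1995). Exactness for all objectives is easier to recognize.

**Corollary 2.** *Given rational forms $Q$ that are promised to have a Slater point, one can decide in polynomial time, in the Turing model, whether $Q$ is lossless. Irredundancy is not required.*

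*Proof.* See the Appendix. □

## 4. Systems with Equality Constraints

Let $L\subseteq\mathbb S^N$ be the subspace defined by finitely many homogeneous quadratic equalities. Put

$$Z:=\{z:zz^\top\in L\},\qquad S_0:=L\cap\mathbb S^N_+,\qquad K:=Z\cap K(Q),\qquad S:=S_0\cap S(Q).$$

We call a cone ROG if it is generated by its rank-one matrices. Blekherman, Sinn and Velasco (2017, Theorem 20) classified the ROG cones $S_0$ in terms of reduced, totally real, 2-regular schemes. We show that inequalities can be added to these cones in only one way.

**Theorem 3.** *Suppose that $Q\ne\emptyset$, that some $\bar z\in Z$ is a Slater point of $Q$, and that dropping any member of $Q$ enlarges $S$. Then $S$ is ROG if and only if the following three conditions hold.*

*(i) $S_0$ is ROG.*

*(ii) There is a linear subspace $\Lambda\subseteq Z$ such that every $q\in Q$ vanishes on $Z\setminus\Lambda$.*

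*(iii) $Q|_\Lambda$ satisfies Theorem 1(d).*

We need a lemma. It also follows from the results of Hildebrand (2016) on isolated extreme rays, but we include a short proof.

**Lemma 4.** *Let $S_0$ be ROG. If a nonzero $w\in Z$ lies in the span of $Z\setminus\mathbb Rw$, then it lies in the closure of $Z\setminus\mathbb Rw$.*

*Proof.* Restrict to the span of $Z$. From a positive definite element of $S_0$, subtract the largest possible multiple of $ww^\top$. In suitable coordinates, $w=(1,0)$ and the result is $\operatorname{diag}(0,I)\in S_0$.

By hypothesis, some $x=(\alpha,x')\in Z$ has $\alpha\ne0$ and $x'\neq0$. For $t>0$, put

$$Y_t:=\operatorname{diag}(t,I)-\frac{xx^\top}{\alpha^2/t+\|x'\|^2}\in S_0 .$$

Its kernel contains $(\alpha/t,x')$, so $w$ is not in its range. Hence $Y_t$ is a sum of matrices $zz^\top$ with $z\in Z\setminus\mathbb Rw$. As $t\to\infty$, the first diagonal entry of $Y_t$ tends to infinity and the others stay bounded. So suitable multiples of these points $z$ tend to $w$. □

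*Proof of Theorem 3.* Assume (i)–(iii), and let $X\in S$. By (i), $X=X_1+X_2$, where $X_1\succeq0$ has range in $\Lambda$ and $X_2$ is a sum of matrices $zz^\top$ with $z\in Z\setminus\Lambda$. By (ii), these points lie in $K$, and $X_1\in S(Q|_\Lambda)$. Also $\bar z\in\Lambda$, so $Q|_\Lambda$ is ROG by (iii). Hence $S$ is ROG.

Conversely, let $S$ be ROG. We will use that

$$Y\in S_0\ \Longrightarrow\ Y+t\bar z\bar z^\top\in S\text{ and satisfies $Q$ strictly, for all large } t. \tag{5}$$

**Step 1: $S_0$ is ROG.** Suppose that $Y$ is extreme in $S_0$, with range $R$ of dimension $r\ge2$. The elements of $L$ with range in $R$ are then the multiples of $Y$. In particular, $\bar z\notin R$.

Let $W=R\oplus\mathbb R\bar z$, and let $L_W$ consist of the elements of $L$ with range in $W$. Choose $s\perp R$ with $s^\top\bar z\ne0$. The map $X\mapsto Xs$ from $L_W$ to $W$ has kernel $\mathbb RY$. Thus $\dim L_W\le r+2$.

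By (5), $S\cap L_W$ has interior in $L_W$. So $L_W$ has a basis of matrices $y_ky_k^\top$, where $y_0=\bar z$ and all $y_k\in K\cap W$. The $y_k$ span $W$. If they were independent, $Y$ would be a nonnegative combination of the basis, and so not extreme. Hence they satisfy exactly one linear relation, up to scale. Its support $J$ has at least three elements.

If $|J|=3$, then $L_W$ is block diagonal, with one full block of order two and scalar blocks otherwise. Again $Y$ would not be extreme. So $|J|\ge4$.

Pick $j\in J\setminus\{0\}$. The matrix $\sum_{k\ne j}y_ky_k^\top-\varepsilon y_jy_j^\top$ lies in $S_0$ for small $\varepsilon>0$. By (5), some element of $S\cap L_W$ has a negative $j$th coordinate. Since $S$ is ROG, some rank-one matrix $zz^\top=\sum_kc_ky_ky_k^\top$ has $c_j<0$.

The $y_k$ with $c_k\ne0$ must be dependent, since otherwise this sum has a negative eigenvalue. So the support $J'$ of $c$ contains $J$. Sylvester's rank inequality now gives $1\ge|J'|-2\ge2$, a contradiction.

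**Step 2: the subspace $\Lambda$.** Let $O$ be the set of Slater points in $Z$, and let $T=Z\setminus K$. Then $T\ne\emptyset$, since otherwise $S=S_0$ by Step 1.

Take $x\in O$ and $y\in T$. For large $t$, the matrix $yy^\top+txx^\top$ lies in $S$. So $\operatorname{span}(x,y)$ contains a point of $K$ that is not a multiple of $x$ or $y$. A binary form with three distinct projective zeros is zero. Therefore $\operatorname{span}(x,y)\subseteq Z$.

Both $O$ and $T$ are open in $Z$, so $y\in\operatorname{span}O$ and $x\in\operatorname{span}T$. Thus $\Lambda:=\operatorname{span}O=\operatorname{span}T$. Each defining equality $h$ satisfies $h(x,y)=0$ on $O\times T$, so it vanishes on $\Lambda$. We conclude that $\Lambda\subseteq Z$ and $Z\setminus\Lambda\subseteq K$.

**Step 3: Schur complements.** Restrict to the span of $Z$. Fix $y\in Z\setminus\Lambda$, if there is one, and choose a complement of $\Lambda$ containing $y$. Write $Y\succeq0$ in the corresponding blocks, with $\Lambda$ first. Let $A(Y)$ be the Schur complement $Y_{11}-Y_{12}Y_{22}^\dagger Y_{21}$, padded with zeros, and put $B(Y)=Y-A(Y)$.

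Both matrices are positive semidefinite. The range of $B(Y)$ meets $\Lambda$ only in $0$, and $B(Y)$ does not depend on $Y_{11}$. If $Y\in S_0$, then $B(Y)\in S_0$, because $\Lambda\subseteq Z$. By Step 1, $B(Y)$ is a sum of matrices $zz^\top$ with $z\in Z\setminus\Lambda$. In particular, $B(Y)\in S$.

We claim that $Y\in S$ implies $A(Y)\in S$. Build $Y$ by adding terms $zz^\top$ with $z\in K$ one at a time. For a partial sum $Y'$,

$$A(Y'+zz^\top)=A(Y')+A\big(B(Y')+zz^\top\big).$$

Let $W=\operatorname{range}B(Y')+\mathbb Rz$. The last term has range in $W\cap\Lambda$, which has dimension at most one. So it is zero or of the form $ww^\top$ with $W\cap\Lambda=\mathbb Rw$.

If $z\in\Lambda$, then $w$ is a multiple of $z$. Otherwise $W$ is spanned by points of $Z\setminus\Lambda$. Lemma 4, applied within $W$, shows that $w$ is a limit of such points. In both cases $w\in K$, which proves the claim.

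**Step 4: conclusion.** Fix $q\in Q$. Some element of $S_0$ violates $q$ and no other member of $Q$. Add a small multiple of a positive definite element of $S_0$ that satisfies $Q$ strictly, and then a multiple of $\bar z\bar z^\top$. This gives a positive definite $Y\in S$ at which only $q$ is active.

For small $\varepsilon\ge0$, the matrix

$$Y_\varepsilon:=Y+\varepsilon yy^\top-\varepsilon\frac{q(y)}{q(\bar z)}\bar z\bar z^\top$$

lies in $S$, and $q$ is active at it. Both $A(Y_\varepsilon)$ and $B(Y_\varepsilon)$ lie in $S$, so $q$ is active at both. Since $\bar z\in\Lambda$, we obtain

$$\big\langle q,B(Y+\varepsilon yy^\top)\big\rangle=0 .$$

The left side is rational in $\varepsilon$, so this identity holds for all $\varepsilon\ge0$. The matrices $A(Y+\varepsilon yy^\top)$ are bounded by the fixed block $Y_{11}$. Dividing by $\varepsilon$ and letting $\varepsilon\to\infty$ gives $q(y)=0$. This proves (ii).

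Finally, $S(Q|_\Lambda)$ is a face of $S$, so it is ROG, and $\bar z$ is a Slater point. If an element of $S_0$ violates only $q$, then so does its part $X_1$ from the first paragraph of the proof. Hence $Q|_\Lambda$ is irredundant, and Theorem 1 gives (iii). □

## 5. Conclusion

Under Slater's condition, we have determined all finite systems of quadratic constraints whose semidefinite relaxation is rank-one generated. For inequalities, they are the non-intersecting unions of quadrics, stars, polygons and tetrahedra. These are also exactly the systems whose DWR has extreme point exactness. Equalities combine with them only through a single linear component of the feasible set.

Our results do not cover systems without a Slater point, Hermitian forms, or rank bounds $k\ge2$. It would be interesting to know whether exactness for all objectives remains decidable in polynomial time in those settings.

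## Appendix: Proof of Corollary 2

We use two known algorithms. First-order sentences over the reals with rational data, a fixed number of variables and bounded degree are decidable in polynomial time (Renegar 1992). For one variable, the degree need not be bounded. Convex quadratic programs can be solved exactly in polynomial time (Kozlov, Tarasov and Khachiyan 1980).

Whether a pencil $f+tg$ is positive semidefinite for some $t$ in a given interval is a univariate sign condition on the coefficients of its characteristic polynomial. So the conclusions of Yuan's lemma and of the S-lemma can be tested in polynomial time.

Discard the positive semidefinite members of $Q$, and compute the components of the graph in Section 2.5. By Lemma 2, $Q$ is ROG if and only if every component is. We may therefore assume that the graph is connected. Consider the following candidate subsets $Q'\subseteq Q$:

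1. a single form;
2. all multiples of $a$, where $a$ is a common linear factor of two non-proportional members;
3. all members whose kernel contains $\Lambda=\ker q\cap\ker q'$, where $q,q'\in Q$ and $\Lambda$ has codimension at most four.

There are polynomially many candidates. The factor $a$ is a greatest common divisor, so it can be taken rational.

We claim that $Q$ is ROG if and only if some candidate $Q'$ is ROG and all members of $Q$ are nonnegative on $K(Q')$. Sufficiency is clear. Conversely, let $Q$ be ROG. An irredundant subset with the same cone $S(Q)$ has the same connected infeasible set, so it is elementary by Theorem 1. It is contained in a candidate: for a polygon use $b_1b_2$ and $b_1b_3$ in item 3, and for a tetrahedron use $b_1b_2$ and $b_3b_4$. That candidate has $S(Q')=S(Q)$, which proves the claim.

Candidates of the first two kinds are always ROG. A candidate of the third kind involves at most four variables. By the proof of Proposition 1, the other variables do not affect the ROG property. By Carathéodory's theorem, this property is then a first-order sentence in a bounded number of variables.

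It remains to test whether a form $f$ is nonnegative on $K(Q')$. For the first kind, use the S-lemma. For the second, check that $f\succeq0$ on $H_a$, and minimize the resulting convex function over $\{a=1,\ b_j\ge0\ \forall j\}$. For the third, $K(Q')$ is invariant under translation by $\Lambda$ and has interior. So the block of $f$ on $\Lambda$ must be positive semidefinite, and its range must contain the range of the mixed block. If these tests pass, a Schur complement leaves a nonnegativity question in at most four variables. □
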